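\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Basin of attraction of viscous shocks]{\bf The basin of attraction of viscous shocks in the modular Burgers equation and for every continuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded solution of the modular Burgers equation converges uniformly to the translates of a viscous shock if and only if its initial perturbation has uniform mean zero. At every time $t$, the distance to the translates is at most $C\omega(\sqrt t)/\sqrt t$, where $\omega$ is the modulus of continuity of a primitive of the perturbation and $C$ depends only on the shock. This estimate is optimal and requires neither smallness nor weights. It implies that all interfaces coalesce into one and that the convergence holds in $W^{2,\infty}$. We also prove asymptotic stability in $H^2\cap W^{2,\infty}$ and locate the interface up to $o(1)$. The description of the basin of attraction holds for every continuous flux and every shock satisfying Oleinik's condition, including the front of the logarithmic Burgers equation. The decay estimate holds for every Lax shock of a Lipschitz flux, together with the $L^p$--$L^r$ estimates of the heat equation.
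\end{abstract}

\maketitle

\section{Introduction}

Waves traveling in one direction through a dissipative medium with a piecewise linear response are modeled by the modular Burgers equation
\begin{equation}\label{modular}
w_t=|w|_x+w_{xx},\qquad t>0,\quad x\in\R,
\end{equation}
see \cite{LPP} and the references there. It is the case $f(w)=-|w|$ of the conservation law
\begin{equation}\label{law}
w_t+f(w)_x=w_{xx}.
\end{equation}
The viscous shocks of \eqref{modular} are explicit. However, the corner of the flux makes $w_{xx}$ jump at the zeros of $w$, called interfaces, and this obstructs the usual stability theory. The logarithmic flux $f(w)=w\ln|w|$, which comes from granular chains \cite{James}, is not even locally Lipschitz.

Le, Pelinovsky and Poullet \cite{LPP} proved that the stationary shock of \eqref{modular} is asymptotically stable under perturbations that are small both in $H^2\cap W^{2,\infty}$ and in an exponentially weighted $W^{2,\infty}$ norm. They asked whether the weight can be removed, what happens when there are several interfaces, and whether the logarithmic flux can be treated. Several interfaces were later studied in \cite{PdR,LPdR}. Lin, Pelinovsky and de Rijk \cite{LPdR} showed, for locally Lipschitz fluxes, that a single interface remains after a finite time if the data lie between the end states and approach them integrably.

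More is known for smooth fluxes. After the work of Il'in and Oleinik \cite{IO}, stability under all integrable perturbations was proved by Freist\"uhler and Serre \cite{FS}. Convergence up to a time-dependent shift was obtained by Engelberg and Schochet \cite{ES} for perturbations vanishing at infinity, and by Gallay and Scheel \cite{GS} for monotone data. The work closest to ours is that of Ding, Yuan and Yuan \cite{DYY}. For uniformly convex fluxes of class $C^4$, they proved that a shock attracts exactly the bounded perturbations of uniform mean zero. They also described the shift, and their estimates are uniform in the viscosity. Their hypotheses exclude both of the fluxes above.

{\em Our aim is to find the exact basin of attraction of a viscous shock with no assumption of smoothness or convexity, and the optimal rate of attraction for \eqref{modular}.} We show that the criterion of \cite{DYY} holds for every continuous flux. For Lax shocks of Lipschitz fluxes we prove a decay estimate which is linear in the perturbation and valid for all bounded data and all times.

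{\em The main new ingredient is the observation that the time increments of a primitive of the solution satisfy a discrete heat inequality, in which the length of the increment plays the role of the space variable.} This is Lemma \ref{lem-lag}. It was suggested by the random walks that govern the asymptotic regularity of averaged nonexpansive maps \cite{BB,CSV}. We combine it with Kruzhkov's doubling of the space variable \cite{Kruzhkov}, in the form developed by Andrews and Clutterbuck \cite{AC}. Closeness to a shock is measured by the defect in the profile equation, as in \cite[Section 4]{GS}.

Section \ref{sec-main} states the theorems, and Section \ref{sec-prelim} collects the basic estimates. The basin of attraction is found in Section \ref{sec-basin} and the decay rates in Section \ref{sec-rate}. Section \ref{sec-modular} treats the interface of the modular equation, and Section \ref{sec-end} lists remaining questions.

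\section{Main results}\label{sec-main}

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$ and $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$ for the heat kernel. Let $f\in C(\R)$. A solution of \eqref{law} with data $w_0\in L^\infty(\R)$ is a distributional solution of the Cauchy problem that is bounded on finite time intervals. It exists, is unique, and is continuous for $t>0$ (Lemma \ref{lem-wp}).

Fix end states $W_-<0<W_+$. Any two distinct end states are brought to this form by adding a constant to $w$ and, if necessary, reflecting $x$. Put
\[
c=\frac{f(W_+)-f(W_-)}{W_+-W_-},\qquad g(v)=f(v)-f(W_-)-c(v-W_-),
\]
so that $g(W_\pm)=0$, and assume Oleinik's condition
\begin{equation}\label{Oleinik}
g(v)>0,\qquad W_-<v<W_+.
\end{equation}
{\em The viscous shock} is the solution $W(x-ct)$ with $W'=g(W)$, $W(0)=0$ and $W(\pm\infty)=W_\pm$. Its profile is the inverse of $H(v)=\int_0^v ds/g(s)$, continued by the constant $W_\pm$ if $H(W_\pm)$ is finite. For the modular equation, \eqref{Oleinik} always holds, and
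\[
c=\frac{W_++W_-}{W_--W_+}\in(-1,1),\qquad
W(x)=W_\pm\big(1-e^{-(1\pm c)|x|}\big)\quad\text{for }\pm x\ge0.
\]

We measure the perturbation $u_0=w_0-W$ by
\[
\omega(R)=\sup_{|I|\le R}\Big|\int_I u_0\,dx\Big|,\qquad \rho(t)=\frac{\omega(\sqrt t)}{\sqrt t},
\]
where $I$ ranges over intervals. We say that $u_0$ has {\em uniform mean zero} if $\omega(R)=o(R)$ as $R\to\infty$, that is, if $\rho(t)\to0$ as $t\to\infty$. Examples are bounded functions that vanish at infinity, almost periodic functions of mean zero, and functions in $L^p$ with $p<\infty$, since
\begin{equation}\label{holder}
\rho(t)\le t^{-\frac1{2p}}\|u_0\|_p,\qquad 1\le p\le\infty.
\end{equation}
The distance from the solution to the translates of the shock is denoted by
\[
d_r(t)=\inf_{a\in\R}\|w(t,\cdot)-W(\cdot-a)\|_r,\qquad 1\le r\le\infty.
\]

The first theorem concerns the modular equation and is proved in Section \ref{sec-modular}.

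\begin{theorem}\label{thm-modular}
Let $W_-<0<W_+$. There are $C,\delta>0$, depending only on $W_\pm$, such that the solution of \eqref{modular} with any data $w_0\in L^\infty(\R)$ has the following properties.
\begin{itemize}
\item[(a)] $d_\infty(t)\le C\rho(t)$ for all $t>0$. Moreover, $d_\infty(t)\to0$ as $t\to\infty$ if and only if $u_0$ has uniform mean zero.
\item[(b)] If $\rho(T)\le\delta$ for some $T\ge2$, then $w(t,\cdot)$ has exactly one zero $\xi(t)$ for each $t\ge T$. The function $\xi$ is $C^1$, and $u(t):=w(t,\cdot+\xi(t))-W$ satisfies
\[
\|u(t)\|_{W^{2,\infty}}+|\xi'(t)-c|\le C\rho(t),\qquad t\ge T.
\]
\item[(c)] If $u_0\in L^p$ with $1\le p<\infty$, so that {\rm(b)} applies for large $T$, then $\xi'-c\in L^p(T,\infty)$. As $t\to\infty$, we have $\|u(t)\|_{W^{2,p}}\to0$ and
\begin{equation}\label{area}
(W_+-W_-)\big(\xi(t)-ct\big)+\int_{\xi(t)-t}^{\xi(t)+t}(G_t*u_0)(x)\,dx\to0.
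\end{equation}
\item[(d)] If $w_0(0)=0$ and $\|u_0\|_{W^{2,\infty}}\le\delta$, then there is exactly one zero $\xi(t)$ for every $t\ge0$, and $\xi\in C([0,\infty))\cap C^1((0,\infty))$. For all $t>0$ and $1\le p\le\infty$,
\[
\|u(t)\|_{W^{2,p}}\le C\|u_0\|_{W^{2,p}},\qquad |\xi'(t)-c|\le C\|u_0\|_{W^{2,\infty}}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The condition $w_0(0)=0$ is the normalization $\xi(0)=0$ of \cite{LPP}. Parts (b)--(d) with $p=2$ and $p=\infty$ give asymptotic stability in $H^2\cap W^{2,\infty}$ without weights, for shocks of every speed. The further conclusion $\xi'\in L^1\cap L^\infty$ of \cite{LPP}, where $c=0$, follows as soon as $u_0$ is also integrable. Part (b) allows any number of initial interfaces. For $u_0\in L^p$, only one is left after the time $\max\{2,(\|u_0\|_p/\delta)^{2p}\}$.
\end{remark}

\begin{remark}
For $u_0\in L^1$, formula \eqref{area} gives $\xi(t)-ct\to-(W_+-W_-)^{-1}\int u_0\,dx$. For the two simulations in \cite[Section 6]{LPP} this limit equals $-\sqrt\pi/16$ and $-1/2$, and the reported values are $-0.11$ and $-0.49$. In contrast, let $u_0$ be smooth, zero for $x\le1$, and equal to $\epsilon x^{-s}$ for $x\ge2$, where $\frac12<s<1$. Then \eqref{area} gives
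\[
\xi(t)-ct\sim-\frac{\epsilon\,((1+c)t)^{1-s}}{(1-s)(W_+-W_-)}.
\]
Thus $\xi'-c\in L^1$ fails for arbitrarily small data in $H^2\cap W^{2,\infty}$. This explains why the fixed-point argument of \cite{LPP}, which seeks $\xi'$ in $L^1$, needs some localization. Formulas for the shift in the uniformly convex case are given in \cite{DYY}.
\end{remark}

The description of the basin does not depend on the flux. The next theorem is proved in Section \ref{sec-basin}.

\begin{theorem}\label{thm-basin}
Let $f$ be continuous and assume \eqref{Oleinik}.
\begin{itemize}
\item[(a)] For every $\epsilon>0$ there is $\delta>0$ such that $\|u_0\|_\infty\le\delta$ implies $d_\infty(t)\le\epsilon$ for all $t>0$.
\item[(b)] For $w_0\in L^\infty(\R)$, we have $d_\infty(t)\to0$ as $t\to\infty$ if and only if $u_0$ has uniform mean zero.
\end{itemize}
\end{theorem}

\begin{remark}
The flux may be nonconvex and the shock may be characteristic. After the normalization above, the theorem applies to the front $\exp(-e^x)$ of the logarithmic Burgers equation $w_t+(w\ln|w|)_x=w_{xx}$. Condition \eqref{Oleinik} cannot be weakened. If $g$ takes a negative value in $(W_-,W_+)$, there is no profile. If a profile passes through an interior zero of $g$, inserting a constant piece there gives another profile, which is an integrable perturbation of the first and is not a translate of it.
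\end{remark}

To obtain rates we assume that, for some $\lambda>0$,
\begin{equation}\label{Lax}
g(v)\ge\lambda|v-W_\pm|\qquad\text{for $v$ between $0$ and $W_\pm$.}
\end{equation}
For $f\in C^1$ this is \eqref{Oleinik} together with the Lax inequalities $f'(W_-)>c>f'(W_+)$. For the modular equation it holds with $\lambda=1-|c|$. The next theorem is proved in Section \ref{sec-rate}.

\begin{theorem}\label{thm-rate}
Let $f$ be Lipschitz on $\R$ and assume \eqref{Lax}. There is $C$, depending only on $f$ and $W_\pm$, such that for all $w_0\in L^\infty(\R)$ and all $t>0$,
\begin{equation}\label{rate}
d_\infty(t)\le C\,\frac{\omega(\sqrt t)}{\sqrt t}
\end{equation}
and
\begin{equation}\label{LpLr}
d_r(t)\le C\,t^{-\frac12\left(\frac1p-\frac1r\right)}\|u_0\|_p,\qquad 1\le p\le r\le\infty.
\end{equation}
\end{theorem}

\begin{remark}
If $f$ is only locally Lipschitz, we may modify it outside an interval containing $W_\pm$ and the range of $w_0$. The theorem then holds with $C$ depending also on $\|w_0\|_\infty$.
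\end{remark}

Uniform convexity can produce faster decay than \eqref{rate}, see \cite{DYY}. The last theorem, also proved in Section \ref{sec-rate}, shows that neither estimate can be improved for the modular equation.

\begin{theorem}\label{thm-sharp}
Consider \eqref{modular} with any $W_-<0<W_+$.
\begin{itemize}
\item[(a)] Let $\Omega:[0,\infty)\to[0,\infty)$ be concave, Lipschitz and unbounded, with $\Omega(0)=0$. There is $w_0\in L^\infty$ such that $\Omega\le\omega\le2\Omega$ and $d_\infty(t)\ge\frac1{10}\rho(t)$ for all $t>0$.
\item[(b)] For each $t>0$ there is a nonzero $u_0\in L^1\cap L^\infty$ such that $d_r(t)\ge\frac15t^{-\frac12(\frac1p-\frac1r)}\|u_0\|_p$ for all $1\le p\le r\le\infty$.
\end{itemize}
\end{theorem}

\section{Preliminary results}\label{sec-prelim}

From now on we work in the frame moving with speed $c$, and we still call the space variable $x$. Then $W$ is a stationary solution of
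\begin{equation}\label{eq}
w_t+g(w)_x=w_{xx},
\end{equation}
and $\omega$ and $d_r$ are unchanged. Solutions are characterized by Duhamel's formula
\begin{equation}\label{Duhamel}
w(t)=G_t*w_0-\int_0^tG_{t-s}'*g(w(s))\,ds.
\end{equation}
Given a primitive $U_0$ of $w_0$, we define the {\em potential} $U$ and the {\em defect} $q$ by
\[
U(t)=G_t*U_0-\int_0^tG_{t-s}*g(w(s))\,ds,\qquad q=w_x-g(w).
\]
Then $U_x=w$ and $U_t=q$. The potential of $W$ is $\Phi(x)=\int_0^xW(y)\,dy$, and we put $V=U-\Phi$ and $V_0=U_0-\Phi$. Since $W$ is monotone,
\begin{equation}\label{translate}
\|W(\cdot-a)-W(\cdot-a')\|_1=(W_+-W_-)|a-a'|.
\end{equation}

The function $\omega$ is the modulus of continuity of $V_0$. It is nondecreasing and subadditive, so
\begin{equation}\label{subadd}
\omega(R')\le(1+R'/R)\,\omega(R),\qquad R,R'>0.
\end{equation}
It follows that
\begin{equation}\label{rho}
\mu:=\lim_{R\to\infty}\frac{\omega(R)}R=\inf_{R>0}\frac{\omega(R)}R,\qquad
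\tfrac12\rho(t)\le\rho(s)\le\sqrt{t/s}\,\rho(t)\quad\text{for } s\le t.
\end{equation}
Uniform mean zero means $\mu=0$. We also put $\mu_0=\min\{W_+,|W_-|\}$.

We recall some facts about the linear equation
\begin{equation}\label{linear}
z_t+b(t,x)z_x=z_{xx},\qquad b\text{ measurable},\quad|b|\le L.
\end{equation}
We consider strong solutions. These are continuous up to the initial time, grow at most linearly in $x$, and have $z_t,z_x,z_{xx}\in L^m_{\rm loc}$ for all $m<\infty$ after the initial time. They obey the maximum principle \cite[Chapter VII]{Lieberman} and are given by
\begin{equation}\label{repr}
z(t,x)=\int\Gamma(t,x;s,y)z(s,y)\,dy,\qquad\Gamma\ge0,\qquad\int\Gamma\,dy=1.
\end{equation}
By the two-sided Gaussian bounds and the gradient bound for $\Gamma$ (see \cite{Aronson} and \cite[Theorem 1.2]{MPZ}), there are $C$ and $\theta\in(0,\frac14]$, depending only on $L$, such that
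\begin{align}
\Gamma+\sqrt{t-s}\,|\Gamma_x|&\le\frac C{\sqrt{t-s}}\,e^{-\frac{(x-y)^2}{C(t-s)}}&&\text{if }0<t-s\le2,\label{upper}\\
\Gamma&\ge2\theta&&\text{if }1\le t-s\le2,\ |x-y|\le1.\label{lower}
\end{align}
The bound \eqref{upper} holds on longer bounded time intervals with a larger $C$. It implies
\begin{equation}\label{smoothing}
\|z(t)\|_p+\sqrt{t-s}\,\|z_x(t)\|_p\le C\|z(s)\|_p,\qquad0<t-s\le2,\quad1\le p\le\infty.
\end{equation}
We also use a Gronwall inequality. Suppose that $\sqrt t\,\|z(t)\|_\infty$ is bounded on $(0,2]$ and that
\begin{equation}\label{Gronwall}
|z(t)|\le G_t*|z_0|+L\int_0^t|G'_{t-s}|*|z(s)|\,ds,\qquad 0<t\le2.
\end{equation}
Iterating \eqref{Gronwall} and using $\|G_t'\|_1=(\pi t)^{-1/2}$ gives $\|z(t)\|_p\le C(L)\|z_0\|_p$ on $(0,2]$.

In the next three lemmas, $g$ is an arbitrary continuous function.

\begin{lemma}\label{lem-wp}
For $w_0\in L^\infty$, equation \eqref{eq} has a unique solution, and its values lie in $[\operatorname{ess\,inf}w_0,\operatorname{ess\,sup}w_0]$. Two solutions satisfy
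\begin{equation}\label{contraction}
\|U(t)-\tilde U(t)\|_\infty\le\|U_0-\tilde U_0\|_\infty,\qquad\|w(t)-\tilde w(t)\|_1\le\|w_0-\tilde w_0\|_1.
\end{equation}
Uniformly bounded solutions are uniformly equicontinuous on $[\tau,\infty)\times\R$ for each $\tau>0$. If the fluxes converge locally uniformly and the data converge boundedly almost everywhere, then the solutions converge locally uniformly in $\{t>0\}$.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, there is $L$ such that $|g(v)-g(v')|\le L|v-v'|+\epsilon$ on a given bounded interval. Hence $Z=U-\tilde U$ satisfies $|Z_t+bZ_x-Z_{xx}|\le\epsilon$ for some $b$ with $|b|\le L$. By the $L^m$ estimates for the heat equation, $Z$ has the regularity of a strong solution. The maximum principle gives $\|Z(t)\|_\infty\le\|Z(0)\|_\infty+\epsilon t$. Letting $\epsilon\to0$ proves the first inequality in \eqref{contraction}, and with it uniqueness.

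Formula \eqref{Duhamel} gives H\"older bounds for $t\ge\tau$ that depend only on $\tau$ and on bounds for $w$ and $g(w)$. It also shows that limits of solutions are solutions. If $g$ is smooth and $w_0$ is smooth with bounded derivatives, then existence, the bound on the range, and the $L^1$ contraction are classical. The remaining assertions follow by mollifying $g$ and $w_0$ and using compactness, uniqueness and Fatou's lemma.
\end{proof}

In particular, the definition of $U$ gives
\begin{equation}\label{crude}
\|U(t)-U(s)\|_\infty\le C(1+|t-s|),\qquad s,t\ge0,
\end{equation}
with $C$ depending on $g$ and $\|w_0\|_\infty$. The following lemma adapts the doubling argument of \cite{Kruzhkov,AC}. Its bound does not involve the flux.

\begin{lemma}\label{lem-doubling}
Let $k\in\R$ and $M\ge0$. If $\int_I(w_0-k)\,dx\le M$ for all bounded intervals $I$, then $w(t,x)-k\le M/\sqrt{4\pi t}$. The same holds with $k-w_0$ and $k-w$. Consequently,
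\begin{equation}\label{range}
W_--2\rho(t)\le w(t,x)\le W_++2\rho(t).
\end{equation}
\end{lemma}

\begin{proof}
Mollification preserves the hypothesis, so we may take $g$ and $w_0$ smooth. The function $\psi(t,z)=M\operatorname{erf}(z/(4\sqrt t))$ solves $\psi_t=4\psi_{zz}$. For $x\le y$ put
\[
Z(t,x,y)=U(t,y)-U(t,x)-k(y-x)-\psi(t,y-x).
\]
Since $Z_x+Z_y=w(t,y)-w(t,x)$, we have
\[
Z_t+b\,(Z_x+Z_y)=(\partial_y-\partial_x)^2Z,
\]
where $b$ is a bounded difference quotient of $g$. The function $Z$ vanishes for $x=y$, is bounded above on finite time intervals by \eqref{crude}, and has nonpositive upper limits at $t=0$. The weak maximum principle, applied to $Z-\epsilon e^{Ct}(1+x^2+y^2)$ with $C$ large, gives $Z\le0$. Dividing by $y-x$ and letting $y\to x$, we obtain $w-k\le\psi_z(t,0)=M/\sqrt{4\pi t}$. The second claim follows by considering $-w$.

By \eqref{subadd} and $W\le W_+$, the hypothesis holds with $k=W_++\omega(R)/R$ and $M=\omega(R)$. The choice $R=\sqrt t$ gives the upper bound in \eqref{range}. The lower bound is symmetric.
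\end{proof}

The next lemma is an estimate of Bernstein type; see \cite{BBL} for related bounds.

\begin{lemma}\label{lem-Bernstein}
Let $K=\|w_0\|_\infty$, and let $g_-\le g\le g_+$ on $[\operatorname{ess\,inf}w_0,\operatorname{ess\,sup}w_0]$ for constants $g_\pm$. Then $w(t)\in W^{1,\infty}$ for $t>0$, and
\begin{equation}\label{Bernstein}
-g_+-\frac K{\sqrt{2t}}\le q(t,\cdot)\le-g_-+\frac K{\sqrt{2t}}.
\end{equation}
If $w_0\in W^{1,\infty}$, then also $\|q(t)\|_\infty\le\|w_0'-g(w_0)\|_\infty$.
\end{lemma}

\begin{proof}
In the smooth case, $\mathcal L=\partial_t+g'(w)\partial_x-\partial_x^2$ annihilates both $w$ and $q$, which gives the last claim. Let $z$ be either $(q+g_-)_+$ or $(-q-g_+)_+$. Then $z\le|w_x|$ and $\mathcal L(z^2)\le0$, so
\[
\mathcal L(2tz^2+w^2)\le2z^2-2w_x^2\le0.
\]
Thus $2tz^2\le K^2$, which is \eqref{Bernstein}. In the general case we mollify and pass to the weak limit in $q(t,\cdot)$. For the last claim, note that if $w_0\in W^{1,\infty}$, the initial defect of the mollified problem differs from the mollification of $w_0'-g(w_0)$ by a term tending to zero uniformly.
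\end{proof}

Finally, we show that a function with a small defect is close to a shock.

\begin{lemma}\label{lem-ode}
Assume \eqref{Oleinik}. Let $\sigma(\epsilon)$ be the supremum of $\|v-W\|_\infty$ over all $v\in W^{1,\infty}(\R)$ with
\[
v(0)=0,\qquad|v'-g(v)|\le\epsilon,\qquad W_--\epsilon\le v\le W_++\epsilon.
\]
Then $\sigma(\epsilon)\to0$ as $\epsilon\to0$. If $g$ is Lipschitz and \eqref{Lax} holds, then $\sigma(\epsilon)\le C\epsilon$ for all $\epsilon>0$.
\end{lemma}

\begin{proof}
By symmetry we consider only $x\ge0$. Fix $\tau\in(0,W_+)$ and suppose that $g\ge2\epsilon>0$ on $[0,W_+-\tau]$. While $v$ lies in this interval, $v'\ge g(v)/2>0$. So $v$ increases until it reaches $W_+-\tau$ at some point $x_\tau$, and it never falls below that level afterwards. Since $W$ is nondecreasing,
\begin{equation}\label{ode1}
\sup_{x\ge0}|v-W|\le\tau+\epsilon+\sup_{0\le x\le x_\tau}|v-W|.
\end{equation}
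On $[0,x_\tau]$ we have $v=W(H(v))$ and
\begin{equation}\label{ode2}
|H(v(x))-x|\le\epsilon\int_0^x\frac{dy}{g(v(y))}\le2\epsilon\int_0^{v(x)}\frac{ds}{g(s)^2}.
\end{equation}
As $W$ is Lipschitz, the first claim follows by letting $\epsilon\to0$ and then $\tau\to0$.

Now let $g$ have Lipschitz constant $L$ and satisfy \eqref{Lax}. Since $\sigma(\epsilon)\le W_+-W_-+\epsilon$, we may assume that $\tau:=2\epsilon/\lambda<\mu_0$. By \eqref{ode2},
\[
|H(v)-x|\le\frac{2\epsilon}{\lambda^2(W_+-v)}\le\frac1\lambda\qquad\text{on }[0,x_\tau].
\]
Because $|W''|\le LW'$, we have $W'\le e^{L/\lambda}g(v)\le Le^{L/\lambda}(W_+-v)$ between $x$ and $H(v)$. Hence $|v-W|\le2L\lambda^{-2}e^{L/\lambda}\epsilon$ on $[0,x_\tau]$, and \eqref{ode1} completes the proof.
\end{proof}

\section{Asymptotic stability under bounded perturbations}\label{sec-basin}

In this section $g$ is continuous and satisfies \eqref{Oleinik}, and we prove Theorem \ref{thm-basin}. We first compare $w$ with the solution issued from averaged data (Lemma \ref{lem-average}). We then control $w$ far from the shock (Lemma \ref{lem-far}) and find a sequence of times along which it converges (Lemma \ref{lem-times}).

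The necessity of uniform mean zero follows from conservation of mass, as in \cite{Lax,DYY}.

\begin{lemma}\label{lem-necessary}
For every $t>0$ we have $d_\infty(t)\ge\mu$. If $\mu<\mu_0$, then $U(t,\cdot)$ attains its minimum at some point $a(t)$, and $w(t,a(t))=0$.
\end{lemma}

\begin{proof}
By \eqref{translate}, for every interval $I$ and every $a$,
\[
\Big|\int_Iu_0\,dx\Big|\le2\|U(t)-U_0\|_\infty+|I|\,\|w(t)-W(\cdot-a)\|_\infty+(W_+-W_-)|a|.
\]
Together with \eqref{crude}, this gives the first claim. If $\mu<\mu_0$, then $U_0(x)\ge V_0(0)+\Phi(x)-\omega(|x|)$ tends to $+\infty$ as $|x|\to\infty$. By \eqref{crude}, so does $U(t,x)$.
\end{proof}

For $R\ge1$, let $\chi_R=R^{-1}\mathbf 1_{[-R/2,R/2]}$. Let $w^R$ be the solution with initial potential $U_0^R=\Phi+\chi_R*\chi_R*V_0$. Put
\[
\varpi(s)=\max_{v\in[W_-,W_+],\ |h|\le s}|g(v+h)-g(v)|,\qquad
\eta_R=\frac{2\omega(R)}R+\varpi\Big(\frac{\omega(R)}R\Big).
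\]

\begin{lemma}\label{lem-average}
For $R\ge1$ and $s,t\ge0$,
\begin{equation}\label{average}
\|U(t)-U^R(t)\|_\infty\le\omega(R),\qquad\|U(t)-U(s)\|_\infty\le2\omega(R)+\eta_R|t-s|.
\end{equation}
If $\omega(R)/R<\mu_0$, then for each $t>0$ there is $a_R(t)$ such that
\begin{equation}\label{average-close}
\|w^R(t)-W(\cdot-a_R(t))\|_\infty\le\sigma(\eta_R).
\end{equation}
\end{lemma}

\begin{proof}
The probability density $\chi_R*\chi_R$ is supported in $[-R,R]$, so the first bound follows from \eqref{contraction}. The perturbation $\chi_R*\chi_R*u_0$ is bounded by $\omega(R)/R$, and its derivative by $2\omega(R)/R^2$. Lemmas \ref{lem-wp} and \ref{lem-Bernstein} therefore give
\[
|U_t^R|=|w_x^R-g(w^R)|\le\eta_R,\qquad W_--\eta_R\le w^R\le W_++\eta_R.
\]
This implies the second bound. If $\omega(R)/R<\mu_0$, then $w^R(t,\cdot)$ has a zero $a_R(t)$ by Lemma \ref{lem-necessary} applied to $w^R$. Lemma \ref{lem-ode} then gives \eqref{average-close}.
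\end{proof}

In the next two lemmas, constants may depend on $w_0$ but not on time.

\begin{lemma}\label{lem-far}
Assume $\mu=0$. Then
\begin{equation}\label{coercive}
U(t,x)-U(t,a(t))\ge\tfrac14\mu_0|x-a(t)|-C,\qquad t>0,\quad x\in\R.
\end{equation}
Moreover, if $t_n\to\infty$ and $x_n-a(t_n)\to\pm\infty$, then $w(t_n,x_n)\to W_\pm$.
\end{lemma}

\begin{proof}
Let $0<\epsilon\le\mu_0/4$, and choose $R$ with $\omega(R)/R<\mu_0$ and $\sigma(\eta_R)\le\epsilon$. By Lemma \ref{lem-average},
\[
\Big|\int_I\big[w(t,x)-W(x-a_R(t))\big]dx\Big|\le\epsilon|I|+2\omega(R)
\]
for all $I$ and $t$. Take the interval with endpoints $a=a(t)$ and $a_R=a_R(t)$. Since $U(t,a)\le U(t,a_R)$, we get $\Phi(a-a_R)\le\epsilon|a-a_R|+2\omega(R)$. As $\Phi(y)\ge\frac12\mu_0|y|-C$, the distance $|a-a_R|$ is bounded uniformly in $t$. By \eqref{translate}, there is then $M_\epsilon$ such that
\begin{equation}\label{tight}
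\Big|\int_I\big[w(t,x)-W(x-a(t))\big]dx\Big|\le\epsilon|I|+M_\epsilon\qquad\text{for all $I$ and $t>0$.}
\end{equation}
The case $\epsilon=\mu_0/4$ gives \eqref{coercive}. At $x=a(s)$ the left side of \eqref{coercive} is at most $2\|U(t)-U(s)\|_\infty$. Hence \eqref{crude} yields
\begin{equation}\label{slow}
|a(t)-a(s)|\le C(1+|t-s|).
\end{equation}

Let $t_n,x_n$ be as in the statement. By Lemma \ref{lem-wp}, every subsequence of $w(t_n+\cdot,x_n+\cdot)$ has a further subsequence converging locally uniformly on $\R^2$ to a solution $\tilde w$. By \eqref{tight} and \eqref{slow},
\[
\Big|\int_I\big[\tilde w(s,x)-W_\pm\big]dx\Big|\le\epsilon|I|+M_\epsilon\qquad\text{for all $I$ and $s\in\R$.}
\]
Lemma \ref{lem-doubling}, applied from the initial time $-T$, gives $|\tilde w(0,0)-W_\pm|\le\epsilon+M_\epsilon/\sqrt{4\pi T}$. Letting $T\to\infty$ and then $\epsilon\to0$, we find $\tilde w(0,0)=W_\pm$.
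\end{proof}

The strong maximum principle is not available for a continuous flux. In its place we use the fact that the defect has asymptotically one sign and a small time average.

\begin{lemma}\label{lem-times}
If $\mu=0$, then $\liminf_{t\to\infty}d_\infty(t)=0$.
\end{lemma}

\begin{proof}
Apply \eqref{Bernstein} from the initial time $t/2$. By \eqref{range}, and because $g\ge0$ on $[W_-,W_+]$, the positive part of $q$ satisfies $\|q_+(t)\|_\infty\to0$ as $t\to\infty$. By \eqref{coercive} we may define
\[
F(t)=-\log\int e^{-U(t,x)}dx,\qquad\nu(t,x)=e^{F(t)-U(t,x)}.
\]
Then $\nu(t,\cdot)$ is a probability density. With $K=\|w_0\|_\infty$, the bounds \eqref{coercive} and $|U_x|\le K$ give
\begin{equation}\label{density}
\nu(t,a(t)+y)\ge C^{-1}e^{-K|y|}.
\end{equation}
For $t\ge1$ the function $U_t=q$ is bounded, so $F$ is Lipschitz and $F'=\int q\nu\,dx$ almost everywhere. Also $|F(2T)-F(T)|\le\|U(2T)-U(T)\|_\infty=o(T)$, by \eqref{average} with $R=T$. Since $|q|=2q_+-q$,
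\[
\frac1T\int_T^{2T}\!\!\int|q|\nu\,dx\,dt\le2\sup_{t\ge T}\|q_+(t)\|_\infty+\frac{|F(2T)-F(T)|}T\to0.
\]
Hence there are $t_n\to\infty$ with $\int|q(t_n)|\nu(t_n)\,dx\to0$.

Put $v_n=w(t_n,a(t_n)+\cdot)$. By \eqref{density}, $v_n'-g(v_n)\to0$ in $L^1_{\rm loc}$. Along a subsequence, $v_n$ converges locally uniformly to a function $v$ with $v'=g(v)$, $v(0)=0$ and $W_-\le v\le W_+$. Lemma \ref{lem-ode} gives $v=W$. By Lemma \ref{lem-far}, we also have $v_n(y_n)-W(y_n)\to0$ whenever $y_n\to\pm\infty$. Therefore $v_n\to W$ uniformly on $\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-basin}]
(a) Let $\|u_0\|_\infty\le\delta<\min\{1,\mu_0\}$, so that $\omega(1)\le\delta$. The constants below depend only on $g$ and $W_\pm$. For $t\le\delta$, formula \eqref{Duhamel} for $w$ and for $W$ gives $\|w(t)-W\|_\infty\le C\sqrt\delta$. For $t\ge\delta$, Lemma \ref{lem-Bernstein} bounds $w_x$ and $w_x^1$ by $C\delta^{-1/2}$. Landau's inequality and \eqref{average} give
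\[
\|w(t)-w^1(t)\|_\infty^2\le2\|U(t)-U^1(t)\|_\infty\|w_x(t)-w_x^1(t)\|_\infty\le C\delta^{1/2}.
\]
By \eqref{average-close}, $d_\infty(t)\le C\delta^{1/4}+\sigma(2\delta+\varpi(\delta))$ for all $t>0$. The right side tends to zero with $\delta$.

(b) If $d_\infty(t)\to0$, then $\mu=0$ by Lemma \ref{lem-necessary}. Conversely, let $\mu=0$ and $\epsilon>0$, and take $\delta$ from (a). By Lemma \ref{lem-times}, $d_\infty(t_0)<\delta$ for some $t_0$. Part (a), applied to a translate of $w(t_0,\cdot)$, gives $d_\infty(t)\le\epsilon$ for all $t>t_0$.
\end{proof}

\section{Decay rates under large perturbations}\label{sec-rate}

In this section $g$ has Lipschitz constant $L$ on $\R$, and we prove Theorems \ref{thm-rate} and \ref{thm-sharp}. We estimate the defect at time one (Lemma \ref{lem-short}), then its integral over unit time intervals (Lemma \ref{lem-lag}), and then the defect itself (Lemma \ref{lem-defect}). The constants in these lemmas depend only on $L$.

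The difference of two potentials solves an equation of the form \eqref{linear}, where $b$ is a difference quotient of $g$. The defect solves such an equation for $t>0$. Indeed, $g(w)_x$ is locally bounded by Lemma \ref{lem-Bernstein}, so $w_t=q_x\in L^m_{\rm loc}$ for all $m<\infty$. Moreover,
\begin{equation}\label{q-eq}
q_t-q_{xx}=-g(w)_t,\qquad|g(w)_t|\le L|w_t|=L|q_x|.
\end{equation}
Thus $q$ is a bounded strong solution of \eqref{linear} from every positive initial time. In particular, $q$ and $q_x$ are continuous and $w$ is $C^1$ for $t>0$.

\begin{lemma}\label{lem-short}
We have $\|w(t)-W\|_\infty\le C\rho(t)$ for $0<t\le1$. Moreover, $\|q(1)\|_\infty\le C\omega(1)$ and $\|q(1)\|_p\le C\|u_0\|_p$ for $1\le p\le\infty$.
\end{lemma}

\begin{proof}
Put $z=w-W=V_x$. By \eqref{repr} for $V$, for all $x$ and $x'$,
\[
z(t,x')=\int\Gamma_x(t,x';0,y)\,[V_0(y)-V_0(x)]\,dy.
\]
The first claim follows by taking $x=x'$ and using \eqref{upper} and \eqref{subadd} with $R=\sqrt t$. The same formula gives
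\[
|z(t,x')|\le Ce^{|x'-x|}A(x)\quad\text{for }\tfrac14\le t\le1,\qquad A(x):=\int e^{-|x-y|}|V_0(y)-V_0(x)|\,dy.
\]
With $h=g(w)-g(W)$, we have $z_t-z_{xx}=-h_x$, $|h|\le L|z|$ and $q=z_x-h$. The local energy inequality for $z$ therefore bounds the norm of $q$ in $L^2([\frac12,1]\times[x+j,x+j+1])$ by $Ce^{|j|}A(x)$ for every $j\in\mathbb Z$. Now represent $q(1,x)$ by \eqref{repr} from the time $s$, and average over $s\in[\frac12,\frac34]$. By \eqref{upper},
\[
|q(1,x)|\le C\sum_je^{-2|j|}e^{|j|}A(x)\le CA(x).
\]
Finally, $A\le C\omega(1)$ by \eqref{subadd}, and $A\le e^{-|\cdot|}*|u_0|$ by Fubini's theorem.
\end{proof}

For integers $n\ge0$, define
\[
D_n(t)=\|U(t+n)-U(t)\|_\infty.
\]
Then $D_0=0$, and each $D_n$ is nonincreasing by \eqref{contraction}.

\begin{lemma}\label{lem-lag}
For $n\ge1$ and $t\ge0$,
\begin{equation}\label{lag}
D_n(t+2)\le(1-2\theta)D_n(t)+\theta D_{n+1}(t)+\theta D_{n-1}(t).
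\end{equation}
Consequently, $D_1(t)\le C\rho(t)$ for $t\ge1$.
\end{lemma}

\begin{proof}
The function $Z(t)=U(t+n)-U(t)$ solves \eqref{linear}. Represent $Z(t+2,x)$ by \eqref{repr} from the time $t$ and from the time $t+1$, and take the mean of the two formulas. By \eqref{lower}, each of the two kernels $\frac12\Gamma$ is at least $\theta$ on $[x,x+1]$. After these two parts are removed, the remaining kernels are nonnegative and have total mass $1-2\theta$. Hence
\[
\Big|Z(t+2,x)-\theta\int_x^{x+1}\big[Z(t,y)+Z(t+1,y)\big]dy\Big|\le(1-2\theta)D_n(t).
\]
We now pair the four terms of the integrand in the other way:
\[
Z(t)+Z(t+1)=\big[U(t+n+1)-U(t)\big]+\big[U(t+n)-U(t+1)\big].
\]
The first bracket is bounded by $D_{n+1}(t)$, and the second by $D_{n-1}(t+1)\le D_{n-1}(t)$. This proves \eqref{lag}.

Let $S_k$ be the random walk with $S_0=0$ whose steps are $1$, $-1$, $0$ with probabilities $\theta$, $\theta$, $1-2\theta$. For $R\ge1$ put
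\[
E_n(k)=2\omega(R)\,\mathbb E\sign(n+S_k)+\eta_Rn,\qquad\text{where }\sign0=0.
\]
Then $E_n(k+1)=(1-2\theta)E_n(k)+\theta E_{n+1}(k)+\theta E_{n-1}(k)$ and $E_0(k)=0$. Also $D_n(0)\le E_n(0)$ by \eqref{average}. Induction on $k$ gives $D_n(2k)\le E_n(k)$. By the symmetry of the walk and Fourier inversion,
\[
\mathbb E\sign(1+S_k)=\mathbb P(S_k\in\{0,1\})\le\frac1\pi\int_{-\pi}^\pi\Big(1-4\theta\sin^2\frac s2\Big)^kds\le\frac C{\sqrt{1+k}}.
\]
Since $\eta_R\le(2+L)\omega(R)/R$, the choice $k=\lfloor t/2\rfloor$ yields $D_1(t)\le C\omega(R)(t^{-1/2}+R^{-1})$. It remains to take $R=\sqrt t$.
\end{proof}

\begin{lemma}\label{lem-defect}
We have $\|q(t)\|_\infty\le C\rho(t)$ for $t\ge1$, and $\|q_x(t)\|_\infty\le C\rho(t)$ for $t\ge2$.
\end{lemma}

\begin{proof}
The function $Q(t)=\|q(t)\|_\infty$ is nonincreasing. For $t\ge1$ write
\[
q(t+2,x)=\int_t^{t+1}\!\!\int\Gamma(t+2,x;s,y)\,q(s,y)\,dy\,ds.
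\]
Split off $2\theta\mathbf 1_{[x,x+1]}(y)$ from the kernel, using \eqref{lower}. Since $\int_t^{t+1}q(s,y)\,ds=U(t+1,y)-U(t,y)$, we obtain
\[
Q(t+2)\le(1-2\theta)Q(t)+2\theta D_1(t).
\]
We iterate this inequality from $t=1$ and use Lemmas \ref{lem-short} and \ref{lem-lag}. By \eqref{rho},
\[
Q(2k+1)\le C\sum_{j=0}^k(1-2\theta)^{k-j}\rho(2j+1)\le C\rho(2k+1)\sum_{i\ge0}(1-2\theta)^i\sqrt{1+2i}.
\]
The monotonicity of $Q$ and \eqref{rho} extend the bound to all $t\ge1$. Finally, $\|q_x(t)\|_\infty\le CQ(t-1)$ by \eqref{smoothing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
For $t\le1$, the bound \eqref{rate} is contained in Lemma \ref{lem-short}. Let $t\ge1$. If $\rho(t)\ge\mu_0$, then \eqref{range} gives $d_\infty(t)\le W_+-W_-+2\rho(t)\le C\rho(t)$. Otherwise $\mu<\mu_0$ by \eqref{rho}, and $w(t,\cdot)$ has a zero $a(t)$. By \eqref{range} and Lemma \ref{lem-defect}, Lemma \ref{lem-ode} applies to $w(t,a(t)+\cdot)$ with $\epsilon=C\rho(t)$. This proves \eqref{rate}.

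In view of \eqref{holder}, it remains to prove \eqref{LpLr} when $p<\infty$ and $0<\|u_0\|_p<\infty$. Put $h_1=t^{-1/(2p)}\|u_0\|_p$. By H\"older's inequality, it suffices to find a single shift $a$ such that $v=w(t)-W(\cdot-a)$ satisfies
\begin{equation}\label{goal}
\|v\|_\infty\le Ch_1,\qquad\|v\|_p\le C\|u_0\|_p.
\end{equation}
For $t\le1$ we take $a=0$ and use Lemma \ref{lem-short} and \eqref{Gronwall} with $z=w-W$. For $t\ge1$ we interpolate between \eqref{rate} and the $L^1$ contraction by truncating the data, as in the proof of the Marcinkiewicz theorem.

Fix $t\ge1$, and let $C_0$ exceed the constant in \eqref{rate}. Put $N(h)=\int(|u_0|-h)_+dx$. For each $h>0$ there is $a_h$ such that
\begin{equation}\label{level}
\int\big(|w(t)-W(\cdot-a_h)|-C_0h\big)_+dx\le N(h).
\end{equation}
Indeed, for $h<h_1$ we apply \eqref{rate} to the solution whose initial perturbation is $u_0$ truncated at the levels $\pm h$. By \eqref{contraction}, that solution is within $N(h)$ of $w$ in $L^1$. For $h\ge h_1$ we take $a_h=a_{h_1}$, chosen by \eqref{rate} so that $\|w(t)-W(\cdot-a_{h_1})\|_\infty\le C_0h_1$.

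Put $h_0=W(1)/(4C_0)$ and $\Lambda=\min\{h_0,h_1\}$. We show that $a=a_\Lambda$ satisfies \eqref{goal}.

First let $h\le\Lambda$. Put $\ell=|a_h-a|$ and $I=[\min\{a_h,a\},\max\{a_h,a\}+1]$. By \eqref{level} at the levels $h$ and $\Lambda$,
\[
\ell\,W(1)\le\int_1^{1+\ell}W-\int_{-\ell}^0W=\int_I|W(\cdot-a_h)-W(\cdot-a)|\le2N(h)+2C_0\Lambda(\ell+1).
\]
Since $2C_0\Lambda\le W(1)/2$, we get $\ell\le C(N(h)+\Lambda)$. By \eqref{translate}, the two translates are then within $C(N(h)+\Lambda)$ of each other in $L^1$.

Next let $h\ge\Lambda$. Then either $a_h=a$ or $h\ge h_0$. In both cases the two translates are within $(W_+-W_-)h/h_0$ of each other in $L^\infty$.

Put $C_1=C_0+(W_+-W_-)/h_0$. The case $h=h_1$ gives $\|v\|_\infty\le C_1h_1$. Together with \eqref{level}, the two cases give
\[
\int(|v|-C_1h)_+dx\le CN(h)+C\Lambda\mathbf 1_{\{h\le\Lambda\}},\qquad h>0.
\]
If $p=1$, we let $h\to0$. If $p>1$, we multiply by $p(p-1)h^{p-2}$ and integrate, using $p(p-1)\int_0^\infty h^{p-2}(y-h)_+dh=y^p$ for $y\ge0$. In either case,
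\[
\|v\|_p^p\le CC_1^{p-1}\big(\|u_0\|_p^p+p\Lambda^p\big).
\]
Since $\Lambda\le h_1\le\|u_0\|_p$, this proves \eqref{goal} with a constant independent of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Every translate of $W$ lies below $W_+$, so $d_r(t)\ge\|(w(t)-W_+)_+\|_r$. For the modular flux, the solution of \eqref{eq} with bounded data $W_++\varphi$, where $\varphi\ge0$, is
\begin{equation}\label{far-linear}
W_++(G_t*\varphi)(x+(1+c)t).
\end{equation}
We also note that $\sqrt t\,G_t(y)\ge e^{-1/4}/\sqrt{4\pi}>\frac15$ for $|y|\le\sqrt t$.

(a) Take $u_0(x)=\sum_{n\ge1}(\Omega'\mathbf 1_{[0,n]})(x-x_n)$. We choose the points $x_n$ so that the gaps $\ell_n=x_n-x_{n-1}-(n-1)$ are positive and satisfy $\Omega(\ell_n)\ge\sum_{j<n}\Omega(j)$. In particular, $\ell_n\to\infty$. Clearly $\omega\ge\Omega$. Suppose that the last bump met by an interval $I$ is the $n$th. By concavity, it contributes at most $\Omega(|I|)$ to $\int_Iu_0$. If $I$ meets earlier bumps, then $|I|\ge\ell_n$, so they contribute at most $\Omega(|I|)$ in total. Hence $\omega\le2\Omega$.

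The data $w_0(x_n+\cdot)$ converge boundedly almost everywhere to $W_++\Omega'\mathbf 1_{(0,\infty)}$. Lemma \ref{lem-wp} and \eqref{far-linear} at $x=-(1+c)t$ give
\[
d_\infty(t)\ge\int_0^\infty G_t(y)\Omega'(y)\,dy\ge\frac{\Omega(\sqrt t)}{5\sqrt t}\ge\frac{\rho(t)}{10}.
\]

(b) Take $u_0=\mathbf 1_{[n,n+\sqrt t]}$. By Lemma \ref{lem-wp} and \eqref{far-linear}, if $n$ is large, then $w(t)-W_+\ge\frac15$ on an interval of length $\sqrt t$. Thus $d_r(t)\ge\frac15t^{1/(2r)}$, while $\|u_0\|_p=t^{1/(2p)}$.
\end{proof}

\section{Dynamics of the interface in the modular Burgers equation}\label{sec-modular}

We now prove Theorem \ref{thm-modular}. For the modular flux,
\[
g(v)=\kappa-|v|-cv,\qquad\kappa=(c+1)W_+=(c-1)W_->0.
\]
In the moving frame the interface lies at $\zeta(t)=\xi(t)-ct$. We write $y=x-\zeta(t)$ and $\alpha=(1-|c|)/4$. Lemma \ref{lem-interface} recovers $\zeta'$ and $u$ from the defect, Lemma \ref{lem-energy} estimates the defect in $L^p$, and Lemma \ref{lem-area} locates the interface.

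\begin{lemma}\label{lem-interface}
Let $\mu<\mu_0$ and $T>0$, and assume that $\|q(t)\|_\infty\le\kappa/2$ for $t\ge T$. Then for $t\ge T$ the function $w(t,\cdot)$ has exactly one zero $\zeta(t)$, and $\sign w=\sign y$. Moreover, $\zeta$ is $C^1$ and
\[
|\zeta'(t)|\le\frac2\kappa\,|q_x(t,\zeta(t))|,\qquad\|u(t)\|_{W^{2,p}}\le C\|q(t)\|_{W^{1,p}},\quad1\le p\le\infty.
\]
\end{lemma}

\begin{proof}
A zero exists by Lemma \ref{lem-necessary}. At every zero, $w_x=\kappa+q\ge\kappa/2$. Hence there is only one zero, and $\sign w=\sign y$. The implicit function theorem gives $\zeta\in C^1$ and $\zeta'=-w_t/w_x=-q_x/(\kappa+q)$, evaluated at $x=\zeta(t)$.

Since $W+u$ and $W$ have the same sign,
\[
u_y+(c+\sign y)\,u=q(t,\zeta(t)+y),\qquad u(t,0)=0.
\]
Integrating away from $y=0$ on each side and using Young's inequality, we get $\|u\|_p\le\|q\|_p/(1-|c|)$. The equation then bounds $u_y$. Because $u(t,0)=0$, the weak derivative of $(c+\sign y)u$ is $(c+\sign y)u_y$. So the differentiated equation bounds $u_{yy}$.
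\end{proof}

\begin{lemma}\label{lem-energy}
In the setting of Lemma \ref{lem-interface}, assume that $|\zeta'|\le2\alpha$ on $[T,\infty)$ and that $q(T)\in L^p$, where $1\le p<\infty$. Then $\|q(t)\|_p\to0$ as $t\to\infty$, and
\begin{equation}\label{energy}
\|q(t)\|_p^p+\int_T^t\!\!\int e^{-|x-\zeta(s)|}|q(s,x)|^p\,dx\,ds\le2\|q(T)\|_p^p,\qquad t\ge T.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{q-eq}, in the variables $(t,y)$ the defect solves the linear equation
\begin{equation}\label{beta}
z_t=z_{yy}+\beta z_y,\qquad\beta=\sign y+c+\zeta'(t).
\end{equation}
Here $\beta\sign y\ge2\alpha$ and $\beta_y=2\delta_0$, where $\delta_0$ is the Dirac mass. Let $z$ be any bounded strong solution of \eqref{beta} with $z(T)\in L^p$. Then $|z|^p$ is a continuous subsolution, and hence
\[
\frac d{dt}\int\phi|z|^pdy\le\big\langle\phi''-(\beta\phi)_y,|z|^p\big\rangle
\]
for the two positive weights $\phi$ below. The bound \eqref{upper} justifies the removal of a cutoff at infinity.

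For $\phi=2-e^{-|y|}$ the Dirac masses cancel, and $\phi''-(\beta\phi)_y\le-e^{-|y|}$. Since $1\le\phi\le2$, this proves \eqref{energy} for $z$, and in particular for $q$.

If $z(T)$ has compact support, we take $\phi=e^{\alpha|y|}$. Then $\phi''-(\beta\phi)_y\le-\alpha^2\phi$, so $\|z(t)\|_p\to0$. Finally, $q(T)$ is the sum of a compactly supported continuous function and a function with arbitrarily small $L^p$ norm. Linearity and \eqref{energy} give $\|q(t)\|_p\to0$.
\end{proof}

\begin{lemma}\label{lem-area}
In the setting of Lemma \ref{lem-interface}, assume that $\zeta'(t)\to0$ as $t\to\infty$ and that $u_0\in L^p$ for some $p<\infty$. Then \eqref{area} holds.
\end{lemma}

\begin{proof}
For $x>\zeta(t)$, the potential solves $U_t=U_{xx}+(1+c)U_x-\kappa$. So does the function $W_+x+(G_t*V_0)(x+(1+c)t)$. For $y\ge0$ define
\[
Y(t,y)=U(t,\zeta+y)-\Phi(y)-W_+\zeta-(G_t*V_0)(\zeta+y+(1+c)t).
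\]
Using $W'+(1+c)(W-W_+)=0$ for $y>0$, we find, with $\beta$ as in \eqref{beta},
\[
Y_t-Y_{yy}-\beta Y_y=\zeta'(t)\,(W(y)-W_+),\qquad Y_y(t,0)=-(G_t*u_0)(\xi(t)+t).
\]
The function $Y$ is bounded on finite time intervals. Moreover, $Y(t,y)\to0$ as $y\to\infty$ for each fixed $t$. To see this, note that $V_0$ is Lipschitz and that $V_0(x+h)-V_0(x)\to0$ as $x\to\infty$ for each $h$. By \eqref{repr}, \eqref{upper} and dominated convergence, both $V(t,x)$ and $(G_t*V_0)(x+(1+c)t)$ equal $V_0(x)+o(1)$. Also $\Phi(\zeta+y)-\Phi(y)\to W_+\zeta$.

Let $\epsilon>0$. Since $\zeta'\to0$ and $\|G_t*u_0\|_\infty\to0$, there is $T_1\ge T$ such that, for $t\ge T_1$ and $y>0$,
\[
\beta\ge2\alpha,\qquad|\zeta'(W-W_+)|\le\epsilon\alpha^2e^{-\alpha y},\qquad|Y_y(t,0)|<\epsilon\alpha.
\]
Choose $M\ge0$ with $|Y(T_1,y)|\le\epsilon+Me^{-\alpha y}$, and put
\[
\bar Y=\epsilon+\big(\epsilon+Me^{-\alpha^2(t-T_1)}\big)e^{-\alpha y}.
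\]
Then $\bar Y_t-\bar Y_{yy}-\beta\bar Y_y\ge\epsilon\alpha^2e^{-\alpha y}$ and $\bar Y_y(t,0)\le-\epsilon\alpha$. The maximum principle gives $|Y|\le\bar Y$ for $t\ge T_1$. As $\epsilon$ is arbitrary, $Y(t,0)\to0$. The same argument applies for $y\le0$, with $W_-$ and $c-1$ in place of $W_+$ and $c+1$. Therefore
\[
U(t,\zeta(t))-W_\pm\zeta(t)-(G_t*V_0)(\xi(t)\pm t)\to0.
\]
Subtracting these two relations gives \eqref{area}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-modular}]
Part (a) follows from \eqref{rate} and Lemma \ref{lem-necessary}.

(b) By \eqref{rho}, we have $\mu\le\delta$ and $\rho(t)\le2\delta$ for $t\ge T$. If $\delta$ is small, Lemma \ref{lem-defect} shows that Lemma \ref{lem-interface} applies. These two lemmas give the stated estimate. Decreasing $\delta$, we also have $|\zeta'|\le2\alpha$ on $[T,\infty)$.

(c) By Lemma \ref{lem-short} and \eqref{smoothing}, $q(T)\in L^p$. Lemma \ref{lem-energy} and \eqref{smoothing} give $\|q(t)\|_{W^{1,p}}\to0$, and hence $\|u(t)\|_{W^{2,p}}\to0$. By \eqref{upper}, H\"older's inequality and the boundedness of $\zeta'$,
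\[
|\zeta'(t+1)|^p\le(2/\kappa)^p|q_x(t+1,\zeta(t+1))|^p\le C^p\int e^{-|x-\zeta(t)|}|q(t,x)|^pdx,\qquad t\ge T.
\]
The right side is integrable in $t$ by \eqref{energy}, so $\zeta'\in L^p(T,\infty)$. Since $\zeta'\to0$ by (b), Lemma \ref{lem-area} gives \eqref{area}.

(d) For small $\delta$ and $x\ne0$, we have $|u_0(x)|\le\delta\min\{1,|x|\}<|W(x)|$. Thus $\sign w_0(x)=\sign x$, and the initial defect is $q_0=u_0'+(c+\sign x)u_0$. Since $u_0(0)=0$, it satisfies $\|q_0\|_{W^{1,p}}\le C\|u_0\|_{W^{2,p}}$.

Lemma \ref{lem-Bernstein} gives $\|q(t)\|_\infty\le\|q_0\|_\infty$ for all $t>0$. By \eqref{smoothing}, $\sqrt t\,\|q_x(t)\|_\infty$ is then bounded on $(0,2]$. As $t\to0$, we have $w(t)\to w_0$ uniformly, so $q(t)\to q_0$ weakly-$*$ in $L^\infty$. Hence \eqref{q-eq} gives
\[
q(t)=G_t*q_0-\int_0^tG_{t-s}*(bq_x)(s)\,ds,\qquad|b|\le2.
\]
Differentiating in $x$, we obtain \eqref{Gronwall} with $z=q_x$ and $z_0=q_0'$. It follows that
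\begin{equation}\label{initial-layer}
\|q(t)\|_{W^{1,p}}\le C\|u_0\|_{W^{2,p}},\qquad0<t\le2,\quad1\le p\le\infty.
\end{equation}
For $t\ge2$ we have $\|q_x(t)\|_p\le C\|q(t-1)\|_p$ by \eqref{smoothing}. So \eqref{initial-layer} with $p=\infty$ holds for all $t>0$. Also $\mu\le\delta$. For small $\delta$, Lemma \ref{lem-interface} therefore applies with every $T>0$, and $|\zeta'|\le C\|u_0\|_{W^{2,\infty}}\le2\alpha$. The limit $\zeta(0^+)$ exists and is a zero of $w_0$, so it equals $0$.

For $p<\infty$, Lemma \ref{lem-energy} with $T=1$ now extends \eqref{initial-layer} to all $t>0$. The bound on $\|u(t)\|_{W^{2,p}}$ follows from Lemma \ref{lem-interface}.
\end{proof}

\section{Conclusion}\label{sec-end}

Among bounded perturbations, a viscous shock satisfying Oleinik's condition attracts exactly those of uniform mean zero, whatever the continuous flux. For the modular Burgers equation the attraction takes place at the optimal rate $\omega(\sqrt t)/\sqrt t$, up to the second derivative, and a single interface survives.

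Three questions remain. First, the proof of Theorem \ref{thm-basin} uses compactness and gives no rate. For characteristic shocks of Lipschitz fluxes, Lemmas \ref{lem-ode} and \ref{lem-defect} give $d_\infty(t)\le\sigma(C\rho(t))$ when $t\ge1$ and $\mu<\mu_0$, but we do not claim that this is optimal. For the logarithmic flux we have no rate.

Second, the viscosity is fixed throughout. We do not know for which fluxes the estimates of \cite{DYY} that are uniform in the viscosity have an analogue.

Third, we bound the time by which the interfaces have coalesced, but we do not describe the collisions. The scaling laws conjectured in \cite{PdR,LPdR} for the modular flux require a separate local analysis.

\end{document}
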